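# Complete Loss of Coherence by Polaron Clustering in Bosonic Lattice Mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a mobile background of interacting bosons can extinguish the coherence of a heavier second component in an optical lattice. The proof treats the full two-component Bose–Hubbard model in the thermodynamic limit, in any dimension and for either sign of the interspecies interaction. At strong polaronic coupling and below an explicit tunneling threshold, hard-core heavy atoms have exactly zero condensate fraction and zero visibility. For finite repulsion, their coherence vanishes at least linearly with their tunneling, at every filling. A second bound gives a strong suppression even where the dressing of a single polaron is negligible.

---

A second atomic species supplies an optical lattice with ingredients that it otherwise lacks. Pinned atoms act as disorder, while a mobile gas provides phonons, which dress the first species into polarons and mediate an attraction between them [1]. A basic question for such mixtures is whether a phonon bath only weakens superfluid coherence or can remove it altogether.

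Experiments have found a weakening [2,3]. Gadway, Pertot, Reimann and Schneble [3] saw the visibility of a "foreground" component fall when the "background" component was either strongly localized or nearly free. In the second case it dropped from about 0.5 to about 0.3. This was much more than their single-polaron estimate allowed, and they proposed polaron clustering as the cause. Clusters of a few polarons have been obtained in Bogoliubov theory [1], and demixing has been seen in Monte Carlo studies [4,5]. A variational treatment finds that the bath can instead favor superfluidity near the Mott transition [6]. The closest theorems, by Freericks, Lieb and Ueltschi [7] and Ueltschi [8], prove segregation of heavy particles in a background of free fermions. They rest on sums of one-particle eigenvalues, which have no counterpart for interacting bosons. Recent rigorous asymptotics for the Bose–Hubbard energy [9,10] have errors proportional to the volume, and so cannot detect the surface energy that drives segregation.

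Here we establish this surface energy for an interacting bosonic background, without a Bogoliubov or mean-field approximation. It follows that clustering can be macroscopic and the loss of coherence complete. To our knowledge this is the first proof of the effect for a Bose–Bose mixture. The main tool is a way to join two many-boson states along an arbitrary surface, at a small cost and without assuming that either state is condensed.

We consider a periodic cubic lattice of side $L\ge3$, with $\Omega=L^d$ sites and coordination number $z=2d$. The foreground and background occupations are $m_x=a_x^\dagger a_x$ and $n_x=b_x^\dagger b_x$, and

$$
\begin{aligned}
H={}&-t_aT+\frac{U_{aa}}2\sum_x m_x(m_x-1)-t\sum_{\langle xy\rangle}(b_x^\dagger b_y+\text{h.c.})\\
&+\sum_x\Big[\frac U2 n_x(n_x-1)-\mu n_x+U_{ab}m_xn_x\Big],
\end{aligned}
$$

where $T=\sum_{\langle xy\rangle}(a_x^\dagger a_y+\text{h.c.})$ and $t,U>0$. The background has chemical potential $\mu$. The foreground has fixed filling $\rho=N_a/\Omega=j+f$, with $j$ an integer and $0\le f<1$, and we put $M=j+1$. The value $U_{aa}=\infty$ means hard-core atoms, for which $j=0$. Define

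$$
g=\frac{U_{ab}}U,\qquad \nu=\frac12+\frac{\mu+zt}U-jg,\qquad \lambda=\frac{U\nu}t,
$$

$$
V_p=\frac{U_{ab}^2}U,\qquad J=\frac{V_p}{5(\lambda+32z)} .
$$

Thus $\nu$ and $\nu-g$ are the mean-field background fillings in regions with $j$ and $j+1$ foreground atoms per site. The ratio $\lambda$ sets the healing length, and $V_p$ is the polaronic energy scale. Throughout, $C$, $C_1$, $C_2$ and $K$ denote constants that depend only on $d$ and $\lambda$, and $C$ may change from line to line.

We measure foreground coherence by

$$
G(r)=\frac1\Omega\sum_x\langle a_x^\dagger a_{x+r}\rangle,\qquad \Gamma=\max_{r\ne0}|G(r)| .
$$

The quasimomentum distribution $n(k)=\sum_rG(r)e^{ik\cdot r}$ obeys $n(k)/\Omega\le\Gamma+\rho/\Omega$, so $\Gamma$ bounds the condensate density. If $\Gamma\to0$, then $n(k)$ converges weakly to a constant. The aperture visibility used in Ref. [3] then vanishes, once the Wannier envelope is divided out.

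As a reference, remove the background. The equal-weight superposition of all configurations with $m_x\in\{j,j+1\}$ minimizes the interaction and has $\langle T\rangle\ge zMf(1-f)\Omega$. A ground state must have at least this value of $\langle T\rangle$. Hence

$$
\Gamma\ge Mf(1-f)\qquad\text{for every }t_a>0\quad\text{(no background).}\tag{1}
$$

For hard-core atoms at $\rho=1/2$, $d\ge2$ and even $L$, the condensate fraction is also known to stay positive as $L\to\infty$ [11]. The background changes this as follows.

**Theorem.** *There are constants $K$ and $C$ with the following property. Let $\nu\ge1$, $|g|\le\nu/2$ and $0\le t_a\le J/(4M)$, and take any sequence of ground states with $L\to\infty$ at fixed $j$.*

*(I) If $g^2\ge K\nu$ and $U_{aa}\ge10V_p$, then*

$$
\limsup\Gamma\le\frac{32zM^2\,t_a}{\sqrt{JU_{aa}}}.
$$

*For hard-core atoms, $\Gamma\to0$, and the expected number of bonds joining an occupied to an empty site is $O(L^{d-1})$.*

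*(II) If $1\le g^2\le K\nu$ and $U_{aa}\ge3|U_{ab}|\nu$, then*

$$
\limsup\Gamma\le CM/\sqrt{|g|}.
$$

The conditions on $g$ in case (I) can be met whenever $\nu\ge4K$. Both cases lie inside the range $U_{aa}U>U_{ab}^2$ in which mean-field theory predicts a miscible mixture.

We begin by expressing coherence through defects of the foreground configuration. Let $s_x$ be whichever of $j$ and $j+1$ is closer to $m_x$, and set

$$
\Delta_x=m_x-s_x,\qquad P_x=(m_x-j)(m_x-j-1)=|\Delta_x|(|\Delta_x|+1).
$$

Let $P=\sum_xP_x$, and let $Q$ count the *mismatched* bonds, those with $s_x\ne s_y$. For hard-core atoms $P=0$, and all terms containing $U_{aa}$ below are omitted.

For $x\neq y$, let $\Pi$ project onto $\Delta_x=\Delta_y=0$. Then $\Pi a_x^\dagger a_y\Pi=M\sigma_x^+\sigma_y^-$, where $\sigma^+=|j+1\rangle\langle j|$. The remainder is $(1-\Pi)a_x^\dagger a_y+\Pi a_x^\dagger a_y(1-\Pi)$. Since $m_x(1-\Pi)\le M(P_x+P_y)$, and likewise for $m_y$, the Cauchy–Schwarz inequality bounds its expectation $R_{xy}$ by

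$$
|R_{xy}|^2\le2M\langle P_x+P_y\rangle\langle m_x+m_y\rangle .
$$

Consequently $\sum_x|R_{x,x+r}|\le\sqrt{8M\langle P\rangle N_a}$ for each $r\ne0$. On a bond, $\sigma_x^+\sigma_y^-+\text{h.c.}$ is at most the indicator of a mismatch, so

$$
\langle T\rangle\le M\langle Q\rangle+z\sqrt{8M\langle P\rangle N_a}.\tag{2}
$$

Now let $\chi_x$ indicate that $x$ touches a mismatched bond. The operator $\sigma_x^+\sigma_y^-$ changes $s_x$ and leaves at least one neighbor of $x$ unchanged. Hence $\chi_x=1$ either before or after it acts, and $|\langle\sigma_x^+\sigma_y^-\rangle|\le2\sqrt{\langle\chi_x\rangle}$. With $\sum_x\chi_x\le2Q$ and $N_a\le M\Omega$, we obtain

$$
\Gamma\le4M\sqrt{\langle Q+P\rangle/\Omega}.\tag{3}
$$

To bound the number of defects, put

$$
\nu_x=\nu-g(s_x-j),\qquad D_{xy}=(b_x-b_y)^\dagger(b_x-b_y),\qquad u_x=\tfrac U2(n_x-\nu_x)^2 .
$$

Completing the square and dropping a constant that depends on $N_a$ gives

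$$
H=-t_aT+\frac{U_{aa}-V_p}2P+t\sum_{\langle xy\rangle}D_{xy}+\frac U2\sum_x(n_x-\nu_x+g\Delta_x)^2.\tag{4}
$$

For a set of sites $\Lambda$, let $h_\Lambda$ be the sum of $u_x$ over its sites and of $tD_{xy}$ over its internal bonds. When $\nu_x$ has a uniform value $\nu'\in[\nu/2,3\nu/2]$, let $\varepsilon(\nu')$ be the exact ground-state energy per site of $h$ on the whole periodic lattice. A coherent trial state gives $0\le\varepsilon(\nu')\le U\nu'/2\le Ct$.

We call the normalized projector onto this ground space the *bulk state*. It is invariant under the lattice symmetries. It therefore has $\langle n_x\rangle\le C\nu$ and $\langle h_\Lambda\rangle\le\varepsilon(\nu')|\Lambda|$ for every $\Lambda$. Set

$$
E_*=\Omega\,[(1-f)\,\varepsilon(\nu)+f\,\varepsilon(\nu-g)] .
$$

The heart of the proof is the operator inequality

$$
H+t_aT\ \ge\ E_*+\frac J2Q+\frac{U_{aa}}4P-\eta\,\Omega,\tag{5}
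$$

with $\eta=0$ in case (I) and $\eta=CU|g|$ in case (II).

The passage from Eq. (5) to the theorem follows the strategy of Ref. [8]. Put $j+1$ foreground atoms on the first $f\Omega$ sites in lexicographic order, and $j$ on the rest. This creates at most $zL^{d-1}$ mismatched bonds. For the background, take the product of the two bulk states restricted to the respective regions. Since $D_{xy}\le2(n_x+n_y)$, the ground-state energy is at most $E_*+Ct\nu L^{d-1}$.

On the other hand, Eq. (2) and $Mt_a\le J/4$ give

$$
t_a\langle T\rangle\le\frac J4\langle Q\rangle+\frac{U_{aa}}8\langle P\rangle+\frac{16z^2M^2t_a^2}{U_{aa}}\Omega .
$$

Note that $U_{aa}\ge2J$ in both cases. Any state whose energy lies at most $\delta\,\Omega$ above the ground state therefore satisfies

$$
\frac{\langle Q+P\rangle}\Omega\le\frac4J\Big[\eta+\frac{16z^2M^2t_a^2}{U_{aa}}+\delta+\frac{Ct\nu}L\Big].\tag{6}
$$

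With $\delta=0$, Eqs. (3) and (6) give (I). In case (II) we have $\eta/J\le C/|g|$ and $M^2t_a^2/(JU_{aa})\le C|g|/\nu\le C/|g|$, which gives the second statement.

It remains to prove Eq. (5). The operator $H+t_aT$ commutes with all $m_x$, so we fix the foreground configuration. We describe background states by probability distributions $p(n)$ of the occupations, and evaluate operators in the wave function $\sqrt p$. By the Cauchy–Schwarz inequality, any pure or mixed state with distribution $p$ has at least as large a value of each $D_{xy}$ as $\sqrt p$ does. Ground states can thus be taken in this form, and passing to a marginal of $p$ raises none of the remaining terms.

Extend $p$ by zero to negative occupations, and let $e_x$ add one atom at $x$. With sums over all integer configurations, write

$$
D_{xy}(p)=\sum_n\Big(\sqrt{(n_x+1)\,p(n+e_x)}-\sqrt{(n_y+1)\,p(n+e_y)}\Big)^2,
$$

$$
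I_{xy}(p)=\sum_n\Big(\sqrt{p(n+e_x)}-\sqrt{p(n+e_y)}\Big)^2 .
$$

Both are convex in $p$, and $I_{xy}$ is unchanged when $p$ is translated in occupation space. So $I_{xy}$ cannot increase when independent noise is added to $n$, a discrete form of a familiar property of Fisher information [12]. The triangle inequality and $(\sqrt n-\sqrt{\nu'})^2\le(n-\nu')^2/\nu'$ give

$$
\Big|\sqrt{D_{xy}}-\sqrt{\nu'I_{xy}}\Big|\le\sqrt{\frac{\langle(n_x-\nu')^2\rangle}{\nu'}}+\sqrt{\frac{\langle(n_y-\nu')^2\rangle}{\nu'}}.\tag{7}
$$

We first treat case (I). In the next two lemmas $\nu_x\equiv\nu'\in[\nu/2,3\nu/2]$. By Eq. (7), each of $tD_{xy}$ and $t\nu'I_{xy}$ is then at most three times the other plus $C\langle u_x+u_y\rangle$. Simply taking the product of two states with fixed atom numbers costs an energy of order $t\nu$ per joining bond. The first lemma reduces this to order $t$.

**Lemma 1.** *Let $p_1,p_2$ be distributions on disjoint sets $\Lambda_1,\Lambda_2$, and let $B$ be the set of endpoints of the bonds joining them. For $x\in\Lambda_i$ let*

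$$
w_x=\Big\langle u_x+\sum_{y\in\Lambda_i,\ y\sim x}(tD_{xy}+u_y)\Big\rangle_{p_i}.
$$

*Then some distribution $p'$ on $\Lambda_1\cup\Lambda_2$ satisfies*

$$
\langle h_{\Lambda_1\cup\Lambda_2}\rangle_{p'}\le\langle h_{\Lambda_1}\rangle_{p_1}+\langle h_{\Lambda_2}\rangle_{p_2}+C\sum_{x\in B}(t+w_x).
$$

*Proof.* Let $\ell=\lceil\sqrt\nu\,\rceil$. Draw $n$ from $p_1\otimes p_2$. At each $x\in B$, independently add $\xi_x\in\{0,\dots,\ell\}$ atoms, with probability proportional to $\sin^2[\pi(\xi_x+1)/(\ell+2)]$. Let $p'$ be the law of $n+\xi$.

By convexity, terms not involving $B$ do not increase. For $x\in B$, the new value of $u_x$ is at most twice the old one plus $U\ell^2\le4\lambda t$.

On a bond inside $\Lambda_i$ that touches $B$, the quantity $I_{xy}$ does not increase. The new value of $tD_{xy}$ is therefore at most $C(t+\langle tD_{xy}+u_x+u_y\rangle_{p_i})$.

On a joining bond, regard $p'$ as a mixture of translates of the law of $\xi$. This gives

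$$
I_{xy}(p')\le4\Big(2-2\cos\frac\pi{\ell+2}\Big)\le\frac{4\pi^2}\nu,
$$

so the new value of $tD_{xy}$ is at most $C(t+w_x+w_y)$. Summing these estimates proves the claim. ∎

The second lemma compares an arbitrary region with the bulk. Its error is confined to the boundary, although we never evaluate $\varepsilon$.

**Lemma 2.** *Let $S\subset\Lambda$ contain every site of $\Lambda$ that has a neighbor outside $\Lambda$. Then*

$$
h':=h_\Lambda-\tfrac12\sum_{x\in S}u_x\ \ge\ \varepsilon(\nu')|\Lambda|-Ct|S| .
$$

*Proof.* If $S$ is empty, then $\Lambda$ is empty or the whole lattice, and there is nothing to prove. Otherwise let $p$ describe a ground state of $h'$. Let $S_k$ be the set of sites of $\Lambda$ within lattice distance $k$ of $S$, and put $F_k=\langle h_{S_k}\rangle_p$. Dropping nonnegative bond terms gives

$$
\langle h'\rangle_p\ge\tfrac12F_k+\langle h_{\Lambda\setminus S_k}\rangle_p .
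$$

As a competitor, use Lemma 1 to join a coherent state of density $\nu'$ on $S_k$ to the marginal of $p$ on $\Lambda\setminus S_k$. The coherent state has energy at most $Ct$ per site, and $B\subset S_{k+1}$. For $x\in B\setminus S_k$, the terms in $w_x$ belong to $h_{S_{k+2}}$ but not to $h_{S_k}$, and each is counted at most $z+1$ times. Since $p$ is minimal and $h'\le h_\Lambda$,

$$
F_k\le C_1\big(F_{k+2}-F_k+t|S_{k+1}|\big).
$$

We now use the hole-filling iteration of elliptic regularity theory [13]. With $\vartheta=C_1/(1+C_1)<1$, we have $F_k\le\vartheta F_{k+2}+t|S_{k+1}|$. The sequence $F_k$ is bounded and $|S_k|\le(2k+1)^d|S|$, so

$$
F_1\le t|S|\sum_{i\ge0}\vartheta^i(4i+5)^d\le Ct|S| .
$$

Next, join $p$ to the distribution of the bulk state on the complement of $\Lambda$. Here $B\cap\Lambda\subset S$ and $|B|\le(z+1)|S|$, while $w_x\le Ct$ on the bulk side. The variational principle on the whole lattice gives

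$$
\varepsilon(\nu')\,\Omega\le\langle h_\Lambda\rangle_p+\varepsilon(\nu')(\Omega-|\Lambda|)+C(t|S|+F_1).
$$

Since $\langle h_\Lambda\rangle_p\le\langle h'\rangle_p+F_1/2$, the claim follows. ∎

The on-site energy held back in Lemma 2 produces the surface tension. In any state,

$$
\langle D_{xy}\rangle\ge\big(\sqrt{\langle n_x\rangle}-\sqrt{\langle n_y\rangle}\big)^2,\qquad 
\langle u_x\rangle\ge\frac{\lambda t}4\big(\sqrt{\langle n_x\rangle}-\sqrt{\nu_x}\big)^2 .
$$

On a mismatched bond these terms act as three springs in series. Their total extension obeys $(\sqrt\nu-\sqrt{\nu-g})^2\ge g^2/(5\nu)$. Therefore

$$
tD_{xy}+\frac{u_x+u_y}{4z}\ \ge\ \frac{g^2}{5\nu}\Big(\frac1t+\frac{32z}{\lambda t}\Big)^{-1}=J.\tag{8}
$$

Let $S$ consist of the sites that touch a mismatched bond or have $\Delta_x\ne0$, so that $|S|\le2Q+P/2$. On $S$, the last summand of Eq. (4) is at least $\frac34u_x-\frac32V_pP_x$. Elsewhere it equals $u_x$.

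At each site of $S$, assign $\frac14u_x$ to Eq. (8). Apply Lemma 2 to what remains in each of the two regions $s_x=j$ and $s_x=j+1$. The second region has $f\Omega-\sum_x\Delta_x$ sites, and $|\sum_x\Delta_x|\le P/2$. The two bulk terms thus add up to at least $E_*-CtP$. Altogether,

$$
H+t_aT\ge E_*+(J-C_2t)\,Q+\Big(\frac{U_{aa}}2-2V_p-C_2t\Big)P .
$$

Because $J/t=\lambda g^2/[5\nu(\lambda+32z)]$, we can fix $K$ so that $g^2\ge K\nu$ implies $C_2t\le J/2$. With $U_{aa}\ge10V_p$ and $J\le V_p$, this is Eq. (5) with $\eta=0$. Case (I) is proved.

Heating is not needed for this effect, and a small amount of it cannot restore coherence. Equation (6) holds for arbitrary mixed states. An excess energy $\delta$ per site, whether thermal or left by imperfect loading, adds at most $8M\sqrt{\delta/J}$ to the bounds on $\Gamma$.

In case (II), the cost of cutting the lattice can exceed $J$. We therefore leave the background state intact and fill in its density dips. Let $\nu_+$ and $\nu_-$ be the larger and the smaller of $\nu$ and $\nu-g$, and put $v_x=\nu_+-\nu_x\in\{0,|g|\}$. Let $p$ describe a ground state of $h=t\sum D_{xy}+\sum u_x$, with energy $E$. A coherent trial state gives $E\le\frac U2(\nu+g^2)\Omega\le Ct\Omega$.

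Let $\mathcal L$ be the nonnegative lattice Laplacian, put $\kappa=t/(2\nu)$, and solve

$$
(U+\kappa\mathcal L)\varphi=Uv .
$$

The maximum principle gives $0\le\varphi_x\le|g|$. Choose independent integers $\xi_x\in\{\lfloor\varphi_x\rfloor,\lceil\varphi_x\rceil\}$ with means $\varphi_x$, so that $0\le\xi_x\le2|g|$. We use the law $p'$ of $n+\xi$ as a trial state for the uniform system at $\nu_+$. With $\zeta_x=\langle n_x\rangle_p-\nu_x$, its on-site energy obeys

$$
\tfrac U2\langle(n_x-\nu_+)^2\rangle_{p'}\le\langle u_x\rangle_p+U\zeta_x(\varphi_x-v_x)+\tfrac U2(\varphi_x-v_x)^2+\tfrac U8.\tag{9}
$$

By convexity, we may estimate the kinetic energy at fixed $\xi$ and then average. Write $\alpha=\sqrt{p(n+e_x)}$, $\beta=\sqrt{p(n+e_y)}$, $X=n_x+1$, $Y=n_y+1$ and $\Phi=(\sqrt X-\sqrt Y)^2$. The summand of $D_{xy}(p)$ equals

$$
\tfrac12(X-Y)(\alpha^2-\beta^2)+\tfrac12(X+Y)(\alpha-\beta)^2+\Phi\,\alpha\beta ,
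$$

where the last term occurs only for $X,Y\ge1$. The shift replaces $X,Y$ by $X+\xi_x,Y+\xi_y$. Since $\sum\alpha^2=\sum\beta^2=1$, it changes $D_{xy}$ by

$$
\tfrac12(\xi_x+\xi_y)I_{xy}+\sum_nZ\alpha\beta,\qquad Z=\Phi(X+\xi_x,Y+\xi_y)-\Phi(X,Y).
$$

Set $\nabla\xi=\xi_x-\xi_y$ and $A=|X-\nu|+|Y-\nu|+|g|$. Then

$$
Z\le Z_0+\frac{C|g|A^2}{\nu^2},\qquad Z_0=\frac{2(X-Y)\nabla\xi+(\nabla\xi)^2}{4\nu}.
$$

For $A\le\nu/8$ this follows from Taylor's theorem, since the third derivatives of $\Phi$ are $O(\nu^{-2})$ along the shift. For $A>\nu/8$ it follows from the global bounds $Z\le\xi_x+\xi_y$ and $|Z_0|\le C|g|A/\nu$.

Let $W_{xy}=1+\langle tD_{xy}+u_x+u_y\rangle_p/t$. Using $1\le g^2\le K\nu$ and Eq. (7) with $\nu'=\nu$, we find

$$
\sum_nA^2(\alpha^2+\beta^2)\le C\nu W_{xy},\qquad I_{xy}\le CW_{xy}/\nu .
$$

By these bounds and the Cauchy–Schwarz inequality, each of

$$
(\xi_x+\xi_y)I_{xy},\qquad \frac{|g|}{\nu^2}\sum_nA^2\alpha\beta,\qquad \Big|\sum_nZ_0\,\alpha(\beta-\alpha)\Big|
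$$

is at most $C|g|W_{xy}/\nu$. The remaining term is

$$
\sum_nZ_0\alpha^2=\frac{2(\langle n_x-n_y\rangle_p-1)\nabla\xi+(\nabla\xi)^2}{4\nu}.
$$

The mean of $(\nabla\xi)^2$ is at most $(\nabla\varphi)^2+\frac12$, and $\langle n_x-n_y\rangle_p=\nabla\zeta-\nabla v$. Averaging over $\xi$ and using $t/\nu=U/\lambda$ gives

$$
tD_{xy}(p')\le tD_{xy}(p)+\frac\kappa2\big[2(\nabla\zeta-\nabla v)\nabla\varphi+(\nabla\varphi)^2\big]+CU|g|W_{xy}.\tag{10}
$$

Now sum Eqs. (9) and (10) over the lattice, using $\sum W_{xy}\le C\Omega$. The unknown densities $\zeta$ multiply $U(\varphi-v)+\kappa\mathcal L\varphi=0$ and drop out. The quadratic terms combine to

$$
\frac U2\|\varphi-v\|^2+\frac\kappa2(\varphi-2v,\mathcal L\varphi)=-\frac12\Big(v,\frac{U\kappa\mathcal L}{U+\kappa\mathcal L}\,v\Big)\le-\frac{V_pQ}{4(\lambda+z)}\le-JQ ,
$$

where we used $\mathcal L\le2z$ and $(v,\mathcal Lv)=g^2Q$. The variational principle yields

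$$
E\ge\Omega\,\varepsilon(\nu_+)+JQ-CU|g|\Omega.\tag{11}
$$

To compare this with $E_*$, subject the bulk state at $\nu_+$ to uniform one-body loss with survival probability $\tau=\nu_-/\nu_+$. Each $\langle D_{xy}\rangle$ is multiplied by $\tau$. The new value of $\langle(n_x-\nu_-)^2\rangle$ is $\tau^2\langle(n_x-\nu_+)^2\rangle+\tau(1-\tau)\langle n_x\rangle$, with expectations taken before the loss. Hence $\varepsilon(\nu_-)\le\varepsilon(\nu_+)+CU|g|$, and $\Omega\,\varepsilon(\nu_+)$ may be replaced by $E_*$ in Eq. (11).

Lastly, put $\theta=|g|/\nu\le\frac12$. The last summand of Eq. (4) is at least $(1-\theta)u_x-V_pP_x/(2\theta)$, so

$$
H+t_aT\ge(1-\theta)E+\tfrac12\big(U_{aa}-V_p-|U_{ab}|\nu\big)P .
$$

Here $\theta E\le CU|g|\Omega$. The coefficient of $P$ is at least $U_{aa}/4$, because $V_p\le|U_{ab}|\nu/2$ and $U_{aa}\ge3|U_{ab}|\nu$. This proves Eq. (5) in case (II) and completes the proof of the theorem. ∎

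The two cases separate the single-polaron and collective mechanisms weighed in Ref. [3]. In the Bogoliubov theory of Ref. [1], one polaron tunnels with an amplitude reduced by an exponential factor, whose exponent is $O(g^2/\nu)$ at fixed $\lambda$. Case (I) is thus the strongly dressed regime. Dressing alone would leave a nonzero tunneling, and with it the coherence of Eq. (1), whereas the true hard-core ground state has none. In case (II) we may let $\nu\to\infty$ at a fixed large $|g|$, so that the dressing disappears. At a given noninteger filling, the bound $CM/\sqrt{|g|}$ still lies far below Eq. (1). The suppression there is collective.

The result has limits. Our constants are not optimized, and the bounds are informative only for large $|U_{ab}|/U$ and large background filling. They therefore make no quantitative prediction for the homonuclear mixture of Ref. [3], which has $g\approx1$. At finite $U_{aa}$ we bound the condensate density but do not show that it is zero. We have also not treated traps or a localized background.

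In summary, a delocalized interacting Bose gas imposes a surface tension on a heavier component immersed in it. At strong coupling and small tunneling, this tension collects hard-core atoms into macroscopic insulating domains and removes their condensate and interference pattern entirely. For soft-core atoms it forces the coherence to zero with the tunneling, even at noninteger fillings, where the isolated component retains a finite coherence. The partial loss observed in experiment thus has a complete and provable counterpart in the Bose–Hubbard model.

---

[1] M. Bruderer, A. Klein, S. R. Clark, and D. Jaksch, Phys. Rev. A **76**, 011605(R) (2007).

[2] J. Catani, L. De Sarlo, G. Barontini, F. Minardi, and M. Inguscio, Phys. Rev. A **77**, 011603(R) (2008).

[3] B. Gadway, D. Pertot, R. Reimann, and D. Schneble, Phys. Rev. Lett. **105**, 045303 (2010); arXiv:1002.4015.

[4] K. Hettiarachchilage *et al.*, "Complex phases in the doped two-species bosonic Hubbard model," arXiv:1212.4478.

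[5] F. Lingua, M. Guglielmino, V. Penna, and B. Capogrosso-Sansone, "Demixing effects in mixtures of two bosonic species," arXiv:1507.08877.

[6] D. Benjamin and E. Demler, "Variational polaron method for Bose-Bose mixtures," arXiv:1401.0311.

[7] J. K. Freericks, E. H. Lieb, and D. Ueltschi, Phys. Rev. Lett. **88**, 106401 (2002); Commun. Math. Phys. **227**, 243 (2002).

[8] D. Ueltschi, J. Stat. Phys. **116**, 681 (2004); arXiv:math-ph/0311049.

[9] N. Mokrzański, M. Napiórkowski, and J. Wojtkiewicz, arXiv:2602.16566.

[10] S. Farhat, D. Périce, and S. Petrat, arXiv:2603.29562.

[11] T. Kennedy, E. H. Lieb, and B. S. Shastry, Phys. Rev. Lett. **61**, 2582 (1988).

[12] A. J. Stam, Inf. Control **2**, 101 (1959).

[13] K.-O. Widman, Manuscripta Math. **5**, 299 (1971).
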